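# A one-exchange proof of the Grundy total domination bound for regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Henning and Rall proved a lower bound on the Grundy total domination number of a connected regular graph. We give a short, self-contained proof of their theorem at full strength. It makes no extremal choices and treats bipartite and non-bipartite graphs together. The same idea improves the additive constant and determines the extremal graphs for every degree $k\ge4$.

## 1. The theorem, previous work, and what is new

Graphs are finite and simple, and $N(v)$ is the open neighbourhood of $v$. A sequence of vertices $v_1,\dots,v_t$ is a *total dominating sequence* of $G$ if the sets $N(v_i)$ cover $V(G)$ and each contains a vertex lying in none of the earlier ones. The *Grundy total domination number* $\gamma_{\rm gr}^t(G)$ is the maximum length of such a sequence.

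**Throughout, $k\ge3$ and $G\ne K_{k,k}$ is a connected $k$-regular graph of order $n$. We put $c=2$ if $G$ is bipartite and $c=1$ otherwise.**

**Theorem 1** (Brešar, Henning and Rall [1, Theorem 6.3]).
$$\gamma_{\rm gr}^t(G)\ \ge\ \frac{n+c\,(\lceil k/2\rceil-2)}{k-1}.$$

### Previous work

The authors of [1] call this their most involved result. They build a sequence in which every step after the first dominates at most $k-1$ new vertices, and some step dominates at most $k/2$. In the bipartite case they do this for each colour class.

The difficulty is to produce the small step. They start from a pair of vertices with different neighbourhoods and as many common neighbours as possible. They then minimise the number of newly dominated vertices at every step. Finally, they analyse the graph around the last vertices dominated and show by contradiction that the second or the last step is small. This is done once for non-bipartite graphs and again for bipartite graphs (Claims A and B of [1]).

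I know of no other proof of the full statement. Brešar and Brezovnik [2] use the same two optimisations for the closed-neighbourhood analogue. There is also a partial route through the zero forcing number $Z(G)$, since the duality in [3] gives $\gamma_{\rm gr}^t(G)\ge n-Z(G)$. Gentner and Rautenbach [4] proved that $Z(G)\le\frac{\Delta-2}{\Delta-1}n$ for all but five connected graphs of maximum degree $\Delta\ge3$, and [2] has a shorter case analysis for cubic graphs. The resulting bound $n/(k-1)$ matches Theorem 1 only for $k=3,4$.

### What is new

We keep the step-by-step extension and the final count from [1], as well as the idea of looking at the second and last steps. We remove both optimisations and both structural claims.

In their place is one observation. Take an *arbitrary* run of the extension, let $A$ be the last neighbourhood used, and let $B$ be *any* other neighbourhood through a vertex that $A$ newly dominates. Using $B$ instead of $A$ dominates at most $|B\cap A|$ new vertices. Starting afresh with $A,B$ dominates $|B\setminus A|$ new vertices at the second step. These two numbers sum to $k$, so one of them is at most $k/2$.

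Section 2 is the complete proof and uses no outside result. Section 3, which is not needed for Theorem 1, gives two further results that I believe are new.

## 2. Proof of Theorem 1

The *sides* of $G$ are its two colour classes if $G$ is bipartite, and the single set $V(G)$ otherwise. Fix a side $X$, and call the neighbourhoods contained in $X$ *blocks*. Blocks are $k$-element sets, so equal neighbourhoods count as one block. Every neighbourhood that meets $X$ is a block. We use only two facts about blocks.

**(a)** *Every $u\in X$ lies in two different blocks.*

Otherwise the $k$ neighbours of $u$ all have the same neighbourhood. This gives a copy of $K_{k,k}$, which must be all of the connected $k$-regular graph $G$.

**(b)** *If $\emptyset\ne D\subsetneq X$, then some block meets both $D$ and $X\setminus D$.*

Take a walk of even length from $D$ to $X\setminus D$. (If $G$ is not bipartite, a detour round an odd cycle corrects the parity.) Every second vertex of the walk lies in $X$, so the walk has consecutive vertices $x,v,y$ with $x\in D$ and $y\in X\setminus D$. The block $N(v)$ contains both.

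A *chain* is a nonempty sequence of blocks in which each block after the first adds between $1$ and $k-1$ vertices to the union of its predecessors. By (b), every chain extends to a chain covering $X$.

**The exchange.** *There is a chain in which some block after the first adds at most $k/2$ vertices.*

Take any chain covering $X$. Let $A$ be its last block and $u$ a vertex added by $A$. By (a), there is a block $B\ne A$ containing $u$. In particular $A\ne X$, so $A$ is not the first block.

- If $|B\cap A|\le k/2$, replace $A$ by $B$. The earlier blocks cover $X\setminus A$, so $B$ adds only vertices of $B\cap A$, and it does add $u$.
- Otherwise $1\le|B\setminus A|<k/2$, and the two-term chain $(A,B)$ works.

**The count.** Extend this chain to a chain covering $X$, of length $t_X$ say. The first block adds $k$ vertices, another adds at most $\lfloor k/2\rfloor$, and each of the rest adds at most $k-1$. Hence
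$$|X|\ \le\ k+\lfloor k/2\rfloor+(t_X-2)(k-1)\ =\ (k-1)\,t_X-(\lceil k/2\rceil-2).\tag{1}$$

The $c$ sides partition $V(G)$. Concatenate their chains and replace each block by a vertex having that neighbourhood. The result is a total dominating sequence of length $\sum_X t_X$. Summing (1) over the sides gives
$$n\ \le\ (k-1)\,\gamma_{\rm gr}^t(G)-c\,(\lceil k/2\rceil-2).\qquad\blacksquare$$

**Remark.** The graph plays no part in deriving (1) from (a) and (b). So every connected $k$-uniform hypergraph with no repeated edges and minimum degree at least $2$ has a covering chain satisfying (1), whether or not it is regular.

## 3. Two further consequences

Since $G$ is regular, each side has $m=n/c$ vertices.

The proof above uses only one of the two savings, the one at the start or the one at the end. With one extremal choice, the starting pair of [1], we can collect both. This strictly improves the additive constant for every $k\ge4$.

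**Theorem 2.** *If $n\ge2ck$, then*
$$\gamma_{\rm gr}^t(G)\ \ge\ \frac{n+c\,(k-3)}{k-1}.$$
*For every $k\ge3$, some such graph attains this bound.*

*Proof.* On a side $X$, choose two different blocks whose intersection has the largest possible size $\lambda$. By (a), $1\le\lambda\le k-1$, so they form a chain whose second block adds $k-\lambda$ vertices. Extend it to cover $X$. Since $m\ge2k$, the extended chain has at least three blocks.

Replace its last block $A$ by a different block $B$ through a vertex added by $A$. As before, $B$ adds at least one and at most $|A\cap B|\le\lambda$ vertices. Extend again to a covering chain, of length $t_X$. Its second block and the later block $B$ together add at most $k$ vertices, so
$$|X|\le 2k+(t_X-3)(k-1)=(k-1)\,t_X-(k-3).$$
Summing over the sides proves the bound.

For sharpness, take two copies of $K_{k,k}$, delete an edge $xy$ from one and an edge $x'y'$ from the other, and add $xy'$ and $x'y$. This graph is connected, bipartite and $k$-regular. It has $n=4k$, so the bound equals $6$. Each side has exactly four blocks, and by (a) any three of them cover that side. Hence $\gamma_{\rm gr}^t\le6$. $\blacksquare$

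Write $H[d]$ for the graph obtained from $H$ by replacing each vertex with an independent set of size $d$ and each edge with a complete bipartite graph.

**Corollary 3.** *For $k\ge4$, equality holds in Theorem 1 if and only if $k$ is even and $G$ is $C_3[k/2]$ or $C_6[k/2]$.*

*Proof.* In these two graphs each side has $3k/2$ vertices and three blocks, any two of which cover it. So $\gamma_{\rm gr}^t(G)=2c$, and equality holds.

Conversely, suppose equality holds, and put $d=\lfloor k/2\rfloor\ge2$. Then the sequence built in Section 2 is a longest one, and (1) is an equality on each side. Since $k-3>\lceil k/2\rceil-2$, Theorem 2 forces $m<2k$. Equality in (1) now gives $t_X=2$ and $m=k+d$. Thus $\gamma_{\rm gr}^t(G)=2c$.

Fix a side $X$. Any two different blocks cover $X$, since otherwise we could start with them and obtain a total dominating sequence longer than $2c$. So the complements of the blocks in $X$ are pairwise disjoint $d$-sets.

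Let $Y$ be the set of vertices whose neighbourhoods lie in $X$, so $|Y|=m>k$. Every vertex of $X$ is non-adjacent to some vertex of $Y$, and hence lies outside some block. The complements therefore partition $X$, and $d$ divides $k$. As $d\ge2$, it follows that $k=2d$ and that there are exactly three complements $X_1,X_2,X_3$.

Partition $Y$ into the sets $Y_i=\{v:N(v)=X\setminus X_i\}$. Each vertex of $X_i$ has neighbourhood $Y\setminus Y_i$, so $|Y_i|=d$. If $G$ is bipartite, this describes $C_6[d]$. Otherwise $Y=X$, and $X_i=Y_i$ because no vertex is its own neighbour. Then $G=C_3[d]$. $\blacksquare$

The case $k=4$ answers Problem 4 of [1]. The only connected $4$-regular graphs with $\gamma_{\rm gr}^t(G)=n/3$ are the octahedron $C_3[2]$ and the graph $C_6[2]$, which is the example given in [1].
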